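\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=1in,bottom=1in]{geometry}
\usepackage{cite}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}[1]{{\mathbf 1}{\{#1\}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\RP}{{\mathbb R}_+}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\mathrm e}}
\newcommand{\ud}{\,{\mathrm d}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\So}{\cS^{\rm one}}
\newcommand{\Ss}{\cS^{\rm sym}}

\begin{document}

\title{A short proof of the cotangent criterion\\ for random walks on complexes of half-lines}
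\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menshikov, Petritis and Wade showed that recurrence of a heavy-tailed random walk on finitely many half-lines with a common origin is decided by the sign of a weighted sum of cotangents. We give a short, elementary proof of their full classification. The mean increment is computed for just one function, a shifted logarithm $g$. Two algebraic identities then show that $\sqrt{g}$ is a Lyapunov function in all the recurrent cases, and that $1/g$ is one in the transient case. In the critical case the argument needs only a logarithmic rate of convergence in the tail assumption, in place of a polynomial one.
\end{abstract}

\noindent
{\em Key words:} Heavy tails, recurrence, transience, Lyapunov functions, oscillating random walk, cotangent criterion.

\medskip

\noindent
{\em AMS Subject Classification:} 60J05 (Primary); 60G42, 60G50 (Secondary)

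\section{Introduction}
\label{sec:intro}

This paper concerns a random walk, introduced by Menshikov, Petritis and Wade~\cite{mpw}, on a finite collection $\RP \times \cS$ of half-lines that meet at their origins. On half-line $k$ the jumps have tail exponent $\alpha_k$, and are either all directed inwards or symmetric; we put $\chi_k = 1$ or $\chi_k = 1/2$ accordingly. A jump that overshoots the origin is finished on a half-line selected by a stochastic matrix with stationary distribution $\mu$.

The basic example is Kemperman's \emph{oscillating random walk}~\cite{kemperman}, which alternates between two half-lines. With inward jumps, it is transient when $\alpha_1 + \alpha_2 < 1$ and recurrent when $\alpha_1 + \alpha_2 > 1$. The main theorem of~\cite{mpw} extends this to any number of half-lines. The walk is recurrent if some $\chi_k \alpha_k \geq 1$. Otherwise, under a mild extra assumption in the case of equality, transience is equivalent to the \emph{cotangent criterion}
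\begin{equation}
\label{eq:criterion}
\sum_{k \in \cS} \mu_k \cot ( \chi_k \pi \alpha_k ) > 0 .
\end{equation}

The proof in~\cite{mpw}, the only one that we know for the general model, consists of three arguments. When the sum in~\eqref{eq:criterion} is non-zero, the mean increments of the weighted powers $\lambda_k (1+x)^\nu$ are expressed through gamma and hypergeometric functions and expanded about $\nu = 0$. When some $\chi_k \alpha_k \geq 1$, the set $\cS$ is split into layers and the weights are found from a recursion for triangular matrices. The critical case has its own Lyapunov function and its own series of estimates.

We replace these by one argument. For $g(x,k) = \log^+ x + \lambda_k$, scaling turns the mean increment into a single integral, for both types of half-line and all exponents. This integral produces the cotangent when $\chi_k \alpha_k < 1$ and equals $-\infty$ otherwise, so the large exponents need no construction of their own. To pass from $g$ to a supermartingale we use the identities
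\begin{align}
\label{eq:root}
2 \sqrt{z} \, \bigl( \sqrt{Z} - \sqrt{z} \bigr) & = (Z - z) - \bigl( \sqrt{Z} - \sqrt{z} \bigr)^2 , \\
\label{eq:reciprocal}
z^2 \Bigl( \frac{1}{Z} - \frac{1}{z} \Bigr) & = - (Z - z) + \frac{(Z-z)^2}{Z} ,
\end{align}
with $z$ and $Z$ the values of $g$ before and after a step. The square in~\eqref{eq:root} has the favourable sign, and is large enough to settle the critical case. The square in~\eqref{eq:reciprocal} is negligible, by dominated convergence.

Section~\ref{sec:results} states the theorem, and Section~\ref{sec:oscillating} discusses earlier work and what we take from it. The whole proof is in Section~\ref{sec:proofs} and Appendix~\ref{sec:appendix}.

\section{Model and results}
\label{sec:results}

We keep the notation of~\cite{mpw}; result numbers quoted from that paper refer to its arXiv version of October 2016. The finite non-empty set $\cS$ is the disjoint union of $\So$ and $\Ss$, and $\chi_k$ equals $1$ on $\So$ and $1/2$ on $\Ss$. There are two assumptions.

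\begin{description}
\item[(A0)] The stochastic matrix $P = (p(i,j) ; i,j \in \cS)$ is irreducible. Its stationary distribution, which is unique and positive, is $\mu = (\mu_k ; k \in \cS)$.
\item[(A1)] Each $k \in \cS$ carries a probability density $v_k (y) = c_k (y) y^{-1-\alpha_k}$ on $(0,\infty)$, where $\alpha_k > 0$, and the function $c_k ( \, \cdot \, )$ is strictly positive, bounded, and tends to a constant $c_k \in (0,\infty)$ at infinity. The jump density on $\R$ is $w_k (y) = v_k (-y) \1{y<0}$ for $k \in \So$, and $w_k (y) = \frac{1}{2} v_k (|y|)$ for $k \in \Ss$.
\end{description}

The Markov chain $(X_n, \xi_n)$ on $\RP \times \cS$ moves from $(x,i)$ by drawing, independently, a jump $\varphi$ with density $w_i$ and a label $\eta$ with law $p(i, \, \cdot \,)$. The new state is
\[
\bigl( | x + \varphi | , i \bigr) \text{ if } \varphi \geq -x , \qquad \bigl( | x + \varphi | , \eta \bigr) \text{ if } \varphi < -x .
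\]
Probability and expectation for the chain started at $(x,i)$ are denoted by $\Pr_{x,i}$ and $\Exp_{x,i}$. \emph{Recurrence} of $X_n$ means that $\liminf_{n \to \infty} X_n = 0$ a.s., and \emph{transience} means that $X_n \to \infty$ a.s., in each case from every initial state.

\begin{theorem}
\label{thm:recurrence}
Under \textup{(A0)} and \textup{(A1)}, the walk $X_n$ is classified as follows.
\begin{itemize}
\item[(a)] If $\chi_k \alpha_k \geq 1$ for at least one $k \in \cS$, it is recurrent.
\item[(b)] If $\chi_k \alpha_k < 1$ for every $k \in \cS$, it is
\begin{itemize}
\item[(i)] recurrent when $\sum_{k} \mu_k \cot ( \chi_k \pi \alpha_k ) < 0$;
\item[(ii)] transient when $\sum_{k} \mu_k \cot ( \chi_k \pi \alpha_k ) > 0$;
\item[(iii)] recurrent when $\sum_{k} \mu_k \cot ( \chi_k \pi \alpha_k ) = 0$, provided that
\begin{equation}
\label{eq:rate}
c_k (y) = c_k + o ( 1 / \log y ) \text{ as } y \to \infty, \text{ for every } k \in \cS .
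\end{equation}
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
This is Theorem~2.1 of~\cite{mpw}, with a weaker hypothesis in~(b)(iii): there it is assumed that $c_k (y) = c_k + O (y^{-\delta})$ for some $\delta > 0$, which implies~\eqref{eq:rate}. We do not treat the separate results of~\cite{mpw} on moments of passage times.
\end{remark}

\section{Oscillating random walks and related work}
\label{sec:oscillating}

\subsection{Two half-lines}

Take $\cS = \{1,2\}$ and $p(1,2) = p(2,1) = 1$, and put $\rho_k = \chi_k \alpha_k$. For $\rho_1, \rho_2 \in (0,1)$, the sum $\cot (\pi \rho_1) + \cot (\pi \rho_2)$ has the sign of $1 - \rho_1 - \rho_2$, so Theorem~\ref{thm:recurrence} places the phase transition at $\rho_1 + \rho_2 = 1$. On the integers, results of this kind go back to Kemperman~\cite{kemperman} and Rogozin and Foss~\cite{rf}, who used fluctuation and renewal theory; Br\'emont~\cite{bremont} has simplified Kemperman's analysis. For symmetric stable jumps see Sandri\'c~\cite{sandric2} and, in continuous time, B\"ottcher~\cite{bottcher}, who works with the explicit overshoot law of a stable process. Lyapunov functions for heavy-tailed chains on the line are developed in~\cite{sandric1}, \cite[Chapter~5]{book} and~\cite{gmpw}.

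\subsection{Additional remarks}

Several ingredients of our proof are borrowed. Testing recurrence and transience with concave or convex functions of a logarithm is a standard method, descending from Lamperti~\cite{lamperti}; see~\cite[Chapter~3]{book}. Sandri\'c~\cite{sandric1} used a logarithm to prove recurrence of stable-like chains. The linear system for the shifts $\lambda_k$ is that of~\cite[Lemma~5.7]{mpw}, and has a precursor for walks on strips in~\cite[Section~3.1]{fmm}.

Closest to our argument is Section~7 of~\cite{mpw}, on the critical case. It uses a shifted logarithm and its square root, and obtains a strict inequality from the large jumps. Our contribution is to show that the shifted logarithm alone gives the whole theorem, and to reduce the estimates to one scaling formula and the identities~\eqref{eq:root} and~\eqref{eq:reciprocal}.

No result of~\cite{mpw} is assumed. Beyond basic integration and linear algebra, we use three textbook facts.
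\begin{itemize}
\item A non-negative supermartingale converges a.s.\ to a finite limit~\cite[Section~4.2]{durrett}.
\item L\'evy's Borel--Cantelli lemma~\cite[Section~4.3]{durrett}: if $(\cF_n)$ is a filtration and $E_n \in \cF_n$, then a.s.\ on $\{ \sum_n \Pr [ E_{n+1} \mid \cF_n ] = \infty \}$ infinitely many $E_n$ occur.
\item Euler's formula $\pi \cot (\pi \rho) = \frac{1}{\rho} - \sum_{n \geq 1} \frac{2\rho}{n^2 - \rho^2}$, for $\rho \in (0,1)$~\cite[4.3.91]{as}.
\end{itemize}

\section{Recurrence classification}
\label{sec:proofs}

\subsection{Lyapunov functions}

From now on (A0) and (A1) are in force. Define
\[
a_k := \begin{cases} \pi \cot ( \chi_k \pi \alpha_k ) & \text{if } \chi_k \alpha_k < 1, \\ - \infty & \text{if } \chi_k \alpha_k \geq 1, \end{cases}
\qquad \text{and} \qquad A := \sum_{k \in \cS} \mu_k a_k \in [-\infty, \infty) ,
\]
so that cases (a) and (b)(i) of the theorem together make up the case $A < 0$. Write $\log^{\pm} x := \max ( \pm \log x, 0 )$. For constants $\lambda_k \geq 1$, to be fixed in Lemma~\ref{lem:shifts}, let
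\[
g (x,k) := \log^+ x + \lambda_k , \qquad b_i := \sum_{j \in \cS} p(i,j) ( \lambda_j - \lambda_i ) .
\]
The mean increment of a Borel function $f : \RP \times \cS \to \RP$ is
\[
Df (x,i) := \Exp_{x,i} [ f (X_1, \xi_1) ] - f (x,i) .
\]

\subsection{Estimates of functional increments}

We need one integral, which is evaluated in Section~\ref{sec:integral}.

\begin{lemma}
\label{lem:integral}
For every $k \in \cS$,
\[
\alpha_k \int_0^\infty \log \bigl| 1 - u^{1/\chi_k} \bigr| \, u^{-1-\alpha_k} \ud u = a_k .
\]
The integral converges absolutely over $(1,\infty)$, and also over $(0,1)$ if $\chi_k \alpha_k < 1$.
\end{lemma}

\begin{lemma}
\label{lem:drift}
For every $i \in \cS$, as $x \to \infty$,
\begin{equation}
\label{eq:drift}
x^{\alpha_i} Dg (x,i) \to \frac{\chi_i c_i}{\alpha_i} ( a_i + b_i ) \in [-\infty, \infty) .
\end{equation}
If $\chi_i \alpha_i < 1$ and~\eqref{eq:rate} holds, then the error in~\eqref{eq:drift} is $o (1/\log x)$.
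\end{lemma}

\begin{proof}
We omit the subscript $i$ from $\alpha, \chi, a, b, c, v, w$. From $(x,i)$ with $x \geq 2$, the increment of $g$ is a.s.\ equal to
\[
\log | 1 + \varphi / x | + ( \lambda_\eta - \lambda_i ) \1{ \varphi < -x } + \log^- | x + \varphi | .
\]
Each term is integrable, since $w(y) \leq C |y|^{-1-\alpha}$ for a constant $C$. The first has mean $\chi \int_0^\infty \log | 1 - (y/x)^{1/\chi} | \, v(y) \ud y$; in the symmetric case this follows by pairing the jumps $y$ and $-y$. The second has mean $\chi b \int_x^\infty v(y) \ud y$. The third has mean $\int_{-1}^1 w (t-x) \log^- |t| \ud t = O (x^{-1-\alpha})$. Substituting $y = xu$ gives
\begin{equation}
\label{eq:scaling}
x^{\alpha} Dg (x,i) = \chi \int_0^\infty c (xu) K(u) \ud u + O (1/x) ,
\end{equation}
where
\[
K(u) := \Bigl( \log \bigl| 1 - u^{1/\chi} \bigr| + b \1{ u > 1 } \Bigr) u^{-1-\alpha} .
\]
By Lemma~\ref{lem:integral}, $\int_0^\infty K(u) \ud u = (a+b)/\alpha$. If $\chi \alpha < 1$, then $K$ is integrable and~\eqref{eq:drift} follows by dominated convergence. If $\chi \alpha \geq 1$, the contribution of $(1,\infty)$ to~\eqref{eq:scaling} stays bounded, while that of $(0,1)$, where $K \leq 0$, tends to $-\infty$ by Fatou's lemma. So~\eqref{eq:drift} holds in this case too.

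Now let $\chi \alpha < 1$ and assume~\eqref{eq:rate}. Then $\theta (y) := | c(y) - c | ( 1 + \log^+ y )$ is bounded and tends to $0$ at infinity. Since $\log x = \log (xu) - \log u \leq ( 1 + \log^+ (xu) ) ( 1 + | \log u | )$,
\[
(\log x) \int_0^\infty | c (xu) - c | \, | K(u) | \ud u \leq \int_0^\infty \theta (xu) ( 1 + | \log u | ) | K(u) | \ud u .
\]
The function $( 1 + | \log u | ) K(u)$ is still integrable, because $K(u)$ is $O ( u^{(1/\chi) - 1 - \alpha} )$ at $0$ and $O ( u^{-1-\alpha} \log u )$ at infinity. Hence the right-hand side tends to $0$ by dominated convergence, and~\eqref{eq:scaling} gives the error bound.
\end{proof}

The shifts allow us to give all the limits in~\eqref{eq:drift} a common sign.

\begin{lemma}
\label{lem:shifts}
The constants $\lambda_k \geq 1$ can be chosen so that, for every $i \in \cS$, the quantity $a_i + b_i$ is negative, zero or positive according as $A$ is.
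\end{lemma}

\begin{proof}
In vector form, $b = (P - I) \lambda$. By irreducibility the left kernel of $P - I$ is spanned by $\mu$, so every real vector $b$ with $\sum_i \mu_i b_i = 0$ arises from some $\lambda$. Adding a constant to all the $\lambda_k$ leaves $b$ unchanged, so we may take $\lambda_k \geq 1$. If $A$ is finite, let $b_i = A - a_i$. Otherwise fix $k$ with $a_k = -\infty$, take any real $b_i < - a_i$ for $i \neq k$, and determine $b_k$ from $\sum_i \mu_i b_i = 0$.
\end{proof}

\subsection{Supermartingale conditions and proof of the theorem}

\begin{proposition}
\label{pro:supermartingale}
Let $i \in \cS$.
\begin{itemize}
\item[(i)] If $\limsup_{x \to \infty} x^{\alpha_i} (\log x) Dg (x,i) \leq 0$, then $D ( \sqrt{g} ) (x,i) \leq 0$ for all large $x$.
\item[(ii)] If $\alpha_i < 2$ and $\liminf_{x \to \infty} x^{\alpha_i} Dg (x,i) > 0$, then $D (1/g) (x,i) \leq 0$ for all large $x$.
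\end{itemize}
\end{proposition}

\begin{proof}
Start the chain at $(x,i)$ with $x \geq 2$. Put $z = g(x,i)$, $Z = g (X_1, \xi_1)$, $\alpha = \alpha_i$ and $\Lambda = \max_k \lambda_k$.

(i) The event $\{ | \varphi | \geq (1 + \re^{\Lambda}) x \}$ has probability asymptotic to a positive multiple of $x^{-\alpha}$. On this event $X_1 \geq \re^\Lambda x$, so that $Z \geq \log x + \Lambda + 1 \geq z + 1$, and hence $( \sqrt{Z} - \sqrt{z} )^2 \geq \frac{1}{4 (z+1)}$. Taking expectations in~\eqref{eq:root}, we find $\eps > 0$ such that, for all large $x$,
\[
2 \sqrt{z} \, D ( \sqrt{g} ) (x,i) \leq Dg (x,i) - \frac{\eps x^{-\alpha}}{\log x} \leq 0 .
\]

(ii) Taking expectations in~\eqref{eq:reciprocal} gives
\[
z^2 D (1/g) (x,i) = - Dg (x,i) + \Exp_{x,i} \bigl[ (Z-z)^2 / Z \bigr] ,
\]
so it suffices to show that the last term is $o (x^{-\alpha})$. If $\varphi = xu$ with $u \neq -1$, then $Z \geq 1 + \log^+ ( x |1+u| )$ and, since $t \mapsto \max (t,0)$ is $1$-Lipschitz,
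\[
| Z - z | \leq H(u) := \bigl| \log | 1+u | \bigr| + \Lambda \1{ u < -1 } .
\]
Using $w_i (y) \leq C |y|^{-1-\alpha}$, we get
\[
x^{\alpha} \Exp_{x,i} \bigl[ (Z-z)^2 / Z \bigr] \leq C \int_{\R} \frac{ H(u)^2 \, |u|^{-1-\alpha} }{ 1 + \log^+ ( x |1+u| ) } \ud u .
\]
The numerator is integrable, since $\alpha < 2$, $H(u) = O (|u|)$ at $0$, and $H$ grows only logarithmically at $-1$ and at $\pm \infty$. The denominator is at least $1$, and tends to infinity with $x$ for each $u \neq -1$. Dominated convergence finishes the proof.
\end{proof}

It remains to apply the usual supermartingale tests, proved below as Lemma~\ref{lem:foster}.

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
Choose the $\lambda_k$ as in Lemma~\ref{lem:shifts}, and apply Lemma~\ref{lem:drift} for each $i \in \cS$. In cases (a) and (b)(i) we have $A < 0$, so $Dg (x,i) < 0$ for all large $x$. In case (b)(iii) we have $A = 0$, so $x^{\alpha_i} (\log x) Dg (x,i) \to 0$. In all three cases Proposition~\ref{pro:supermartingale}(i) applies to every $i$, and Lemma~\ref{lem:foster}(i) with $f = \sqrt{g}$ gives recurrence.

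In case (b)(ii) we have $A > 0$, so $x^{\alpha_i} Dg (x,i)$ has a positive limit; also $\alpha_i < 1/\chi_i \leq 2$. Thus Proposition~\ref{pro:supermartingale}(ii) applies to every $i$, and Lemma~\ref{lem:foster}(ii) with $f = 1/g$ gives transience.
\end{proof}

\appendix

\section{Technical results}
\label{sec:appendix}

\subsection{Semimartingale criteria}

Here are the classical Foster--Lyapunov criteria (cf.~\cite{fmm,book}), in a form suited to our chain.

\begin{lemma}
\label{lem:foster}
Let $f : \RP \times \cS \to (0,\infty)$ be continuous in $x$, and suppose that for some $r > 0$ we have $Df (x,i) \leq 0$ for all $x > r$ and $i \in \cS$.
\begin{itemize}
\item[(i)] If $f(x,i) \to \infty$ as $x \to \infty$ for every $i$, then $X_n$ is recurrent.
\item[(ii)] If $f(x,i) \to 0$ as $x \to \infty$ for every $i$, then $X_n$ is transient.
\end{itemize}
\end{lemma}

\begin{proof}
For $0 \leq s < t$, considering only jumps across the origin gives
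\[
\Pr_{x,i} [ s < X_1 < t ] \geq \chi_i \int_{x+s}^{x+t} v_i (y) \ud y .
\]
The right-hand side is positive and continuous in $x \in \RP$, so it is bounded away from $0$ on bounded sets. By L\'evy's Borel--Cantelli lemma, a.s.\ on $\{ \liminf_n X_n < \infty \}$ the sequence $X_n$ visits each of the intervals $(0,1/m)$ and $(m,m+1)$, $m \in \N$, infinitely often. Therefore, a.s.,
\begin{equation}
\label{eq:dichotomy}
\text{either } X_n \to \infty , \quad \text{or } \liminf_{n \to \infty} X_n = 0 \text{ and } \limsup_{n \to \infty} X_n = \infty .
\end{equation}

(i) Let $\sigma = \inf \{ n \geq 0 : X_n \leq r \}$. Under any $\Pr_{x,i}$, the process $f ( X_{n \wedge \sigma}, \xi_{n \wedge \sigma} )$ is a non-negative supermartingale, so it has a finite limit a.s. Hence the event $\{ \sigma = \infty , \, X_n \to \infty \}$ is null for every initial state. By the Markov property, so is $\{ X_n > r \text{ for all } n \geq m , \, X_n \to \infty \}$, for each $m$. The union over $m$ is $\{ X_n \to \infty \}$, so the second alternative in~\eqref{eq:dichotomy} holds a.s.

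(ii) Let $\kappa > 0$ be the minimum of $f$ over $[0,r] \times \cS$. Then $D ( f \wedge \kappa ) \leq 0$ everywhere: for $x > r$ by Jensen's inequality, and for $x \leq r$ because $f \wedge \kappa$ takes its maximal value there. So $f (X_n, \xi_n) \wedge \kappa$ is a non-negative supermartingale and converges a.s. Under the second alternative in~\eqref{eq:dichotomy} it would equal $\kappa$ infinitely often and have lower limit $0$. Hence the first alternative holds a.s.
\end{proof}

\subsection{Proof of the integral formula}
\label{sec:integral}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
With $\rho = \chi_k \alpha_k$ and $s = u^{1/\chi_k}$, the quantity to be computed is $\rho \int_0^\infty \log | 1-s | \, s^{-1-\rho} \ud s$. We split the range at $1$ and integrate the series $- \log (1-t) = \sum_{n \geq 1} t^n / n$ term by term, as monotone convergence permits. On $(1,\infty)$, the substitution $s = 1/t$ gives the absolutely convergent integral
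\[
\rho \int_0^1 \bigl( \log (1-t) - \log t \bigr) t^{\rho - 1} \ud t = \frac{1}{\rho} - \sum_{n \geq 1} \frac{\rho}{n (n+\rho)} .
\]
On $(0,1)$ the integrand is negative, and we obtain $- \sum_{n \geq 1} \frac{\rho}{n} \int_0^1 s^{n-1-\rho} \ud s$. This equals $-\infty$ if $\rho \geq 1$, and $- \sum_{n \geq 1} \frac{\rho}{n (n-\rho)}$ if $\rho < 1$. In the latter case the two parts add up to
\[
\frac{1}{\rho} - \sum_{n \geq 1} \frac{2 \rho}{n^2 - \rho^2} = \pi \cot ( \pi \rho ) . \qedhere
\]
\end{proof}

\end{document}
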